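\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\title{Boundary control of the Cahn--Hilliard equation\\
with dynamic boundary conditions,\\
unrelated potentials and merely bounded controls}
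\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove first-order optimality conditions for the boundary control of the three-dimensional Cahn--Hilliard equation with dynamic boundary conditions and possibly singular potentials. Neither potential has to dominate the other, and the controls need no regularity in time. With viscosity, the states stay uniformly away from the singularities and depend differentiably on the control. Without viscosity, we obtain an adjoint equation in renormalized form. An example shows that the viscous result fails if the control bounds belong only to all $L^\alpha$ spaces with $\alpha<\infty$.
\end{abstract}

\section{Introduction}

Phase separation in a container $\Omega\subset\R^3$ is commonly described by the Cahn--Hilliard system (see \cite{CahH,EllSt})
\begin{equation}\label{bulk}
\dt y-\Delta w=0,\qquad w=\tau\dt y-\Delta y+f'(y)\qquad\text{in }Q:=\Omega\times(0,T).
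\end{equation}
Here $y$ is the order parameter, $w$ is the chemical potential and $\tau\ge0$ is the viscosity. The standard choices of the potential $f$ are
\begin{align*}
f_{reg}(r)&=\tfrac14(r^2-1)^2,&&r\in\R,\\
f_{log}(r)&=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_0r^2,&&|r|<1.
\end{align*}
The interaction with the wall $\G=\partial\Omega$ is modeled by a dynamic condition for the trace $y_\G$. Thus, \eqref{bulk} is completed by
\begin{gather}
\dn w=0,\qquad \dt y_\G+\dn y-\Delta_\G y_\G+f_\G'(y_\G)=u\qquad\text{on }\Sigma:=\G\times(0,T),\label{bdry}\\
y(0)=y_0\qquad\text{in }\Omega,\label{init}
\end{gather}
where $f_\G$ is a second potential and $u$ is the control. For singular potentials, well-posedness was studied in \cite{GMS,MZ10}, where the bulk potential prevails, and in \cite{CGS14} under the opposite condition
\begin{equation}\label{domin}
|f'(r)|\le C\,(1+|f_\G'(r)|)\quad\text{on the common domain of $f$ and $f_\G$}.
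\end{equation}

Colli, Gilardi and Sprekels \cite{CGS} considered the minimization of
\begin{align}
\mathcal J(y,u):={}&\frac{b_Q}2\|y-z_Q\|_{L^2(Q)}^2+\frac{b_\Sigma}2\|y_\G-z_\Sigma\|_{L^2(\Sigma)}^2+\frac{b_\Omega}2\|y(T)-z_\Omega\|_{L^2(\Omega)}^2\notag\\
&+\frac{b_\G}2\|y_\G(T)-z_\G\|_{L^2(\G)}^2+\frac{b_0}2\|u\|_{L^2(\Sigma)}^2\label{cost}
\end{align}
subject to \eqref{bulk}--\eqref{init}. Their main result, \cite[Thm.~2.6]{CGS}, is a first-order necessary condition for $\tau>0$. It is proved for $b_\Omega=b_\G=0$, and \cite[Rem.~5.6]{CGS} sketches how to include the terminal terms. It assumes \eqref{domin} and, in addition to pointwise bounds on the controls, the constraint
\begin{equation}\label{dercon}
\|\dt u\|_{L^2(\Sigma)}\le M_0 .
\end{equation}
Whether \eqref{domin} can be dispensed with is asked in \cite[Rem.~2.1]{CGS}.

Both restrictions persist in the second-order analysis \cite{CFGS} and in the study \cite{GRS} of a Cahn--Hilliard--Oono system. Domination is also assumed in \cite{CSi}, which concerns regular potentials and other dynamic conditions. The case $\tau=0$ was treated in \cite{CGSpure} under \eqref{domin} and \eqref{dercon} and without terminal terms. In the adjoint equation obtained there, the products of $f''(y)$ and $f_\G''(y_\G)$ with the adjoint state are replaced by functionals that remain unidentified.

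We remove \eqref{domin} and \eqref{dercon} for every $\tau\ge0$ and treat the whole functional \eqref{cost}. For $\tau>0$ the conclusion is complete: we prove separation from the singularities, Fr\'echet differentiability, unique solvability of the adjoint problem and the optimality condition. For plain box constraints, the latter is a pointwise projection formula. We also show that the boundedness of the controls cannot be relaxed to integrability of every finite order. For $\tau=0$ we identify the above products, in the sense that the adjoint equation holds against test functions cut off near the singular values of the state. For $\tau=0$ and $f=f_{log}$ we do \emph{not} prove that the adjoint state is unique; see Remark~\ref{open}.

The main difficulty is to bound $w$. In \cite{CGS14} this is achieved by differentiating the system in time, and \eqref{domin} and \eqref{dercon} both enter that argument. Instead, we use that $w$ equals $(I-\tau\Delta)^{-1}f'(y)$ up to lower-order terms. The resolvent is an averaging operator with a positive kernel. Because mass is conserved, a fixed portion of $\Omega$ stays away from each singular value, so averaging reduces the supremum of $|f'(y)|$ by a fixed factor. A comparison argument then closes the estimate.

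Several tools are borrowed. Comparison arguments for the viscous equation appear in \cite{MZ04,CGS14} and, recently, in \cite{KLW}, where an auxiliary singular potential is added in a different bulk--surface model. Sign conditions on $f_\G'$ are used in \cite{GMS,MZ10}. For $\tau=0$ we follow \cite{CGSpure} in combining vanishing viscosity with Barbu's adapted cost functional \cite{Barbu}. Our cut-off test functions are those of the theory of renormalized solutions (see, e.g., \cite{BM}).

Section~\ref{STAT} contains the assumptions and the results. The state system is studied in Sections~\ref{VISC} and~\ref{PURE}, and optimal controls are constructed in Section~\ref{EXIST}. Section~\ref{ADJ} deals with differentiability and with the adjoint problem. The optimality conditions are derived in Section~\ref{OPT}, and the counterexample is given in Section~\ref{UNB}.

\section{Statement of the problem and results}\label{STAT}

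Let $\Omega\subset\R^3$ be a bounded, connected, smooth open set. We write $Q_t=\Omega\times(0,t)$ and $\Sigma_t=\G\times(0,t)$, and $v^\Omega$ denotes the mean value of $v$ over $\Omega$. We set
\begin{gather*}
H=L^2(\Omega),\quad V=H^1(\Omega),\quad W=\{v\in H^2(\Omega):\dn v=0\},\quad H_\G=L^2(\G),\\
\cH=H\times H_\G,\qquad \cV=\{v\in V:\ v_\G\in H^1(\G)\},\\
a(z,v)=\int_\Omega\nabla z\cdot\nabla v+\int_\G\nabla_\G z_\G\cdot\nabla_\G v_\G .
\end{gather*}
An element $v\in\cV$ is identified with $(v,v_\G)\in\cH$. The following assumptions hold throughout. We have $D=(r_-,r_+)$ with $-\infty\le r_-<0<r_+\le+\infty$, and
\begin{gather}
f,f_\G\in C^2(D),\qquad f'',f_\G''\ge1-L\quad\text{for some }L\ge1,\label{H1}\\
\lim_{r\to r_\pm}f'(r)=\pm\infty\quad\text{whenever $r_\pm$ is finite},\label{H2}\\
y_0\in H^2(\Omega),\qquad y_0|_\G\in H^2(\G),\qquad y_0(\overline\Omega)\subset D.\label{H3}
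\end{gather}
If $r_\pm$ is finite, let $\gamma_\pm:=\lim_{r\to r_\pm}f_\G'(r)$; the limit exists in $[-\infty,+\infty]$ by \eqref{H1}. If $r_\pm$ is infinite, let $\gamma_\pm:=\pm\infty$. The controls are taken from the open subset
\[
\cU:=\{u\in L^\infty(\Sigma):\ \gamma_-<\operatorname{ess\,inf}u,\ \ \operatorname{ess\,sup}u<\gamma_+\}
\]
of $L^\infty(\Sigma)$. We fix real numbers $k_\pm$ with $\gamma_-<k_-\le k_+<\gamma_+$, put $\cU_k:=\{u\in L^\infty(\Sigma):k_-\le u\le k_+\}$, and assume that
\begin{equation}\label{H4}
\Uad\subset\cU_k\ \text{ is nonempty, convex, and closed in }L^2(\Sigma).
\end{equation}
In \eqref{cost}, the coefficients are nonnegative and the targets are square integrable.

\begin{remark}
Under the hypotheses of \cite{CGS} we have $\gamma_\pm=\pm\infty$. Then $\cU=L^\infty(\Sigma)$ and $k_\pm$ are arbitrary, and the admissible set of \cite{CGS} satisfies \eqref{H4}. Our assumptions also allow $f=f_{log}$ together with a regular $f_\G$, provided that $f_\G'(-1)<k_-\le k_+<f_\G'(1)$. Without a sign condition of this kind, the boundary condition may fail to hold in the usual sense; see \cite{MZ10} for $\tau=0$.
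\end{remark}

A \emph{solution} for the control $u\in L^2(\Sigma)$ is a pair $(y,w)$ such that
\begin{gather*}
y\in H^1(0,T;V^*)\cap L^\infty(0,T;\cV),\qquad \tau y\in H^1(0,T;H),\qquad y_\G\in H^1(0,T;H_\G),\\
w\in L^2(0,T;V),\qquad y,y_\G\in D\ \text{a.e.},\qquad f'(y)\in L^1(Q),\qquad f_\G'(y_\G)\in L^1(\Sigma),
\end{gather*}
$(y,y_\G)(0)=(y_0,y_0|_\G)$, and
\begin{gather}
\langle\dt y,v\rangle+\int_\Omega\nabla w\cdot\nabla v=0\quad\text{a.e. in $(0,T)$, for all }v\in V,\label{first}\\
\int_Qwv=\tau\int_Q\dt y\,v+\int_\Sigma\dt y_\G\,v_\G+\int_0^Ta(y,v)+\int_Qf'(y)v+\int_\Sigma(f_\G'(y_\G)-u)v_\G\label{second}
\end{gather}
for all $v\in L^2(0,T;\cV)\cap L^\infty(Q)$. By \eqref{first}, $y(t)^\Omega=m_0:=y_0^\Omega\in D$ for all $t$. With $\sigma:=10/3$, we define
\[
\cY_t:=\{y\in W^{2,1}_\sigma(Q_t):\ y_\G\in W^{2,1}_\sigma(\Sigma_t)\},\qquad \cY:=\cY_T\subset C(\overline Q),
\]
where $W^{2,1}_\sigma$ means two space derivatives and one time derivative in $L^\sigma$.

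\begin{theorem}\label{state}
For every $\tau\ge0$ and $u\in\cU$ there is a unique solution $(y,w)$. If $\tau>0$, there are a compact interval $D_*\subset D$ and a constant $c$ such that
\[
y(\overline Q)\subset D_*\quad\text{and}\quad\|y\|_{\cY}+\|w\|_{L^\infty(Q)}\le c\qquad\text{for all }u\in\cU_k.
\]
\end{theorem}

We write $y=\cS_\tau(u)$ and $J_\tau(u)=\mathcal J(\cS_\tau(u),u)$. An \emph{optimal control} is a minimizer of $J_\tau$ on $\Uad$.

\begin{theorem}\label{exist}
For every $\tau\ge0$ there exists an optimal control.
\end{theorem}

Given a state $y$, we set
\[
\phi_Q=b_Q(y-z_Q),\quad\phi_\Sigma=b_\Sigma(y_\G-z_\Sigma),\quad\phi_\Omega=b_\Omega(y(T)-z_\Omega),\quad\phi_\G=b_\G(y_\G(T)-z_\G).
\]
The associated adjoint problem is, formally,
\begin{gather*}
q=-\Delta p,\qquad-\dt(p+\tau q)-\Delta q+f''(y)q=\phi_Q\qquad\text{in }Q,\\
\dn p=0,\qquad-\dt q_\G+\dn q-\Delta_\G q_\G+f_\G''(y_\G)q_\G=\phi_\Sigma\qquad\text{on }\Sigma,\\
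(p+\tau q)(T)=\phi_\Omega,\qquad q_\G(T)=\phi_\G .
\end{gather*}
Its weak form is
\begin{gather}
p\in L^2(0,T;W),\qquad q=-\Delta p\in L^2(0,T;\cV),\label{class}\\
\int_0^T\langle\dt v,p+\tau q\rangle+\int_\Sigma\dt v_\G\,q_\G+\cA_y(q,v)=\ell_y(v),\label{adj}
\end{gather}
where
\begin{align*}
\cA_y(q,v)&:=\int_0^Ta(q,v)+\int_Qf''(y)qv+\int_\Sigma f_\G''(y_\G)q_\G v_\G,\\
\ell_y(v)&:=\int_Q\phi_Qv+\int_\Sigma\phi_\Sigma v_\G+\int_\Omega\phi_\Omega v(T)+\int_\G\phi_\G v_\G(T).
\end{align*}
The usual test space is $\cT:=\{v\in H^1(0,T;\cH)\cap L^2(0,T;\cV):v(0)=0\}$. Our main result is the following.

\begin{theorem}\label{main}
Let $\tau>0$. Then $\cS_\tau:\cU\to\cY$ is continuously Fr\'echet differentiable. For every state $y$ there is exactly one pair \eqref{class} satisfying \eqref{adj} for all $v\in\cT$, and $q\in C([0,T];\cH)$. If $\bar u$ is an optimal control and $(p,q)$ corresponds to $y=\cS_\tau(\bar u)$, then
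\begin{equation}\label{VI}
\int_\Sigma(q_\G+b_0\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in\Uad.
\end{equation}
\end{theorem}

In particular, if $b_0>0$ and $\Uad=\{u_{\min}\le u\le u_{\max}\}$, then
\[
\bar u=\max\bigl\{u_{\min},\min\{-q_\G/b_0,\,u_{\max}\}\bigr\}\quad\text{a.e. on }\Sigma .
\]

\begin{theorem}\label{pure}
Let $\tau=0$ and $b_\Omega z_\Omega\in V$. Let $\bar u$ be an optimal control and $y=\cS_0(\bar u)$. Then there is a pair \eqref{class} with
\[
(q,q_\G)\in L^\infty(0,T;V^*\times H_\G),\qquad f''(y)q^2\in L^1(Q),\qquad f_\G''(y_\G)q_\G^2\in L^1(\Sigma),
\]
which satisfies \eqref{VI}, as well as \eqref{adj} for all
\begin{equation}\label{ren}
v=\theta(y)\varphi,\qquad\theta\in C_c^\infty(D),\quad\varphi\in C^\infty(\overline Q),\quad\varphi(\cdot,0)=0.
\end{equation}
Suppose in addition that either
\begin{itemize}
\item[(i)] $y$ takes its values in a compact subset of $D$, or
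\item[(ii)] $D=\R$, $|f''(r)|\le c(1+r^4)$, and $f_\G''$ grows at most polynomially.
\end{itemize}
Then \eqref{adj} holds for all $v\in\cT$, and this determines $(p,q)$ uniquely.
\end{theorem}

For the functions \eqref{ren}, the bracket in \eqref{adj} is the duality between $H^2(\Omega)^*$ and $H^2(\Omega)$; see Lemma~\ref{cutoff}. Both theorems extend to local minimizers in the sense of $L^2(\Sigma)$: it suffices to intersect $\Uad$ with a small closed ball.

\begin{remark}\label{open}
Case (ii) includes $f_{reg}$. For $f_{log}$ and $\tau=0$, the validity of (i) in three dimensions is, to our knowledge, an open problem even for Neumann boundary conditions (cf.\ \cite{Wu}). The functions \eqref{ren} do not detect the null set on which $y$ may reach $r_\pm$. In this case we leave open the uniqueness of $(p,q)$ and the differentiability of $\cS_0$.
\end{remark}

The last result concerns unbounded controls. Let $\tau>0$ and $f=f_\G=f_{log}$, so that $\cU=L^\infty(\Sigma)$. By \eqref{lip} below, $\cS_\tau$ has a unique continuous extension $L^2(\Sigma)\to C([0,T];\cH)$, and every solution with $u\in L^2(\Sigma)$ is given by this extension.

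\begin{theorem}\label{sharp}
Let $\tau>0$, $f=f_\G=f_{log}$, $y_0=0$ and $\mathcal J=\frac12\|y_\G(T)-2\|_{H_\G}^2$. There is a minimizer $\bar u$ of $J_\tau$ on $L^2(\Sigma)$ with the following properties.
\begin{itemize}
\item[(a)] $|\bar u|\le c\,(1+\ln^2(1-t/T))$, so that $\bar u\in L^\alpha(\Sigma)$ for all $\alpha<\infty$.
\item[(b)] Its state $y$ satisfies $\int_0^T\|f''(y(t))\|_{C(\overline\Omega)}\,dt<\infty$.
\item[(c)] For $\Uad=\{\bar u-1\le u\le\bar u+1\}$, no pair \eqref{class} with $q\in C([0,T];\cH)$ satisfies both \eqref{VI} and \eqref{adj} for all $v\in\cT$.
\end{itemize}
\end{theorem}

We close this section with some notation. We split $f'=\beta+\pi$, where $\pi(r):=f'(0)-Lr$, and $f_\G'=\beta_\G+\pi_\G$ in the same way. Then $\beta$ and $\beta_\G$ are increasing and vanish at $0$, and $\beta:D\to\R$ is a homeomorphism. A hat denotes the primitive vanishing at $0$, and $\hat\beta,\hat\beta_\G$ are extended to $\R$ as lower semicontinuous convex functions, equal to $+\infty$ outside $\overline D$. We put
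\[
\Phi(v):=\frac12a(v,v)+\int_\Omega\hat\beta(v)+\int_\G\hat\beta_\G(v_\G),\qquad E(v):=\Phi(v)+\int_\Omega\hat\pi(v)+\int_\G\hat\pi_\G(v_\G).
\]
For $z$ with zero mean value, $\cN z$ is the solution with zero mean value of the Neumann problem $-\Delta\cN z=z$, and $\|z\|_*:=\|\nabla\cN z\|_H$. Then
\begin{equation}\label{interp}
\|z\|_H^2\le\|z\|_*\|\nabla z\|_H\qquad\text{for }z\in V\text{ with }z^\Omega=0.
\end{equation}
The truncation of a real number to $[-j,j]$ is denoted by $\Theta_j$. The letter $c$ denotes constants that may depend on the data, on $k_\pm$ and, unless stated otherwise, on $\tau$. They never depend on the control $u\in\cU_k$ or on the intermediate time $t_1$ used below.

\section{The viscous state system}\label{VISC}

In this section $\tau>0$, except in the final stability estimate. Let $X:=W^{7/5,\sigma}(\Omega)$ and $Z:=W^{4/3,\sigma}(\Omega)$. Since $7/5=2-2/\sigma$ and $4/3>1+1/\sigma$, we have
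\[
\cY_t\subset C([0,t];X),\qquad X\Subset Z\subset C(\overline\Omega),\qquad\dn\in\mathcal L(Z,L^\sigma(\G)).
\]
Moreover, $H^2(\Omega)\subset X$ and $H^2(\G)\subset W^{7/5,\sigma}(\G)$.

We use maximal $L^\sigma$ regularity for the heat equation, first on $\G$ and then in $\Omega$ with Dirichlet data (see \cite[Chap.~6]{PS} and \cite[Chap.~IV, Thm.~9.1]{LSU}). It gives the following statement. For $F\in L^\sigma(Q_t)$ and $F_\G\in L^\sigma(\Sigma_t)$, the problem
\begin{equation}\label{tri}
\tau\dt y-\Delta y=F,\qquad\dt y_\G-\Delta_\G y_\G=F_\G,\qquad y(0)=y_0
\end{equation}
has a unique solution $y\in\cY_t$, and
\begin{equation}\label{maxreg}
\|y\|_{\cY_t}+\|y\|_{C([0,t];X)}\le c\bigl(\|y_0\|_{H^2(\Omega)}+\|y_0\|_{H^2(\G)}+\|F\|_{L^\sigma(Q_t)}+\|F_\G\|_{L^\sigma(\Sigma_t)}\bigr).
\end{equation}
Extending the data by zero shows that $c$ is independent of $t\le T$.

\begin{lemma}\label{fix}
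Let $(F,F_\G):(0,T)\times Z\to L^\sigma(\Omega)\times L^\sigma(\G)$ be measurable in $t$ and uniformly Lipschitz continuous on $Z$, with $(F,F_\G)(\cdot,0)\in L^\sigma(Q)\times L^\sigma(\Sigma)$. Then \eqref{tri} with the right-hand sides $F(t,y(t))$ and $F_\G(t,y(t))$ has a unique solution in $\cY$. The same holds on every shorter time interval.
\end{lemma}

\begin{proof}
Insert $\tilde y\in C([0,T];Z)$ in the right-hand sides and call $y$ the solution of \eqref{tri}. By \eqref{maxreg}, two such pairs satisfy $\|(y_1-y_2)(t)\|_Z^\sigma\le c\int_0^t\|\tilde y_1-\tilde y_2\|_Z^\sigma$. Hence some iterate of $\tilde y\mapsto y$ is a contraction.
\end{proof}

Next we eliminate $w$. For $z\in H$, let $Gz\in W$ solve $(I-\tau\Delta)Gz=z$. The operator $G$ preserves positivity, and $G1=1$. For $\zeta\in L^\sigma(\G)$, let $G_\G\zeta$ be the weak solution $v$ of $v-\tau\Delta v=0$, $\tau\dn v=\zeta$. Since $\sigma>2$, elliptic regularity gives $G_\G\in\mathcal L(L^\sigma(\G),L^\infty(\Omega))$. Hence
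\[
K:=\tau^{-1}(I-G)-G_\G\dn\in\mathcal L(Z,L^\infty(\Omega)).
\]
Comparing the weak formulations, one finds $Kz=G(-\Delta z)$ for $z\in W^{2,\sigma}(\Omega)$. Therefore, for $y\in\cY_{t_1}$ with $y(\overline{Q_{t_1}})\subset D$, the equations \eqref{bulk} with $\dn w=0$ are equivalent to
\begin{equation}\label{nonloc}
\tau\dt y-\Delta y+f'(y)=w,\qquad w=Ky+Gf'(y).
\end{equation}
We call such a $y$ a \emph{regular solution on $[0,t_1]$} if it satisfies \eqref{nonloc}, the dynamic condition in \eqref{bdry}, and \eqref{init}.

\begin{lemma}\label{aver}
For every $\mu\in(0,|\Omega|]$ there is $\kappa\in(0,1/2]$ such that $G\chi_A\ge2\kappa$ on $\overline\Omega$ for all measurable $A\subset\Omega$ with $|A|\ge\mu$.
\end{lemma}

\begin{proof}
The set $\{z\in H:0\le z\le1,\ \int_\Omega z\ge\mu\}$ is weakly compact, and $G:H\to C(\overline\Omega)$ is compact. So $\min_{\overline\Omega}Gz$ attains its infimum on this set. The infimum is positive by the strong maximum principle and Hopf's lemma.
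\end{proof}

The next lemma is the key estimate. It involves neither $f_\G$ nor $u$.

\begin{lemma}\label{key}
Let $y\in\cY_{t_1}$ satisfy $y(\overline{Q_{t_1}})\subset D$, \eqref{nonloc} and \eqref{init}. Put
\[
B:=\|\beta(y)\|_{L^\infty(Q_{t_1})},\qquad N:=\|y\|_{C([0,t_1];Z)},
\]
and assume that, for some $R>0$,
\begin{equation}\label{hypR}
\|y\|_{C([0,t_1];H)}\le R,\qquad\|\dt y_\G-\Delta_\G y_\G\|_{L^\sigma(\Sigma_{t_1})}\le R(1+N).
\end{equation}
Then there are $\kappa\in(0,1/2]$ and $C_1>0$, depending only on $R$, $\tau$, $\Omega$, $T$, $f$, $L$ and $y_0$, such that
\begin{equation}\label{gain}
N\le B+C_1\qquad\text{and}\qquad\|w-\pi(y)\|_{L^\infty(Q_{t_1})}\le(1-\kappa)B+C_1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nonloc},
\begin{equation}\label{wsplit}
|w-\pi(y)-G\beta(y)|=|Ky+G\pi(y)-\pi(y)|\le c(1+N).
\end{equation}
Hence $|\tau\dt y-\Delta y|\le2B+c(1+N)$, and \eqref{maxreg} gives $\|y\|_{C([0,t_1];X)}\le c(1+B+N)$. The compactness of $X\subset Z$ yields $N\le\delta\|y\|_{C([0,t_1];X)}+c_\delta R$ for every $\delta>0$. Consequently,
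\begin{equation}\label{Nsmall}
N\le\varepsilon B+c_\varepsilon\qquad\text{for every }\varepsilon>0.
\end{equation}

Fix $m_+\in D$ with $m_+>\max\{m_0,0\}$. For $t\le t_1$, let $A=\{x\in\Omega:y(x,t)\le m_+\}$. By mass conservation,
\[
(m_+-m_0)|\Omega|=\int_\Omega(m_+-y(t))\le|A|^{1/2}\|m_+-y(t)\|_H .
\]
So $|A|\ge\mu$, with $\mu>0$ independent of $t$ and $y$. Since $\beta(y(t))\le B(1-\chi_A)+\beta(m_+)$, Lemma~\ref{aver} gives
\[
G\beta(y(t))\le(1-2\kappa)B+\beta(m_+).
\]
The lower bound is symmetric, after decreasing $\kappa$ if necessary. We insert both bounds in \eqref{wsplit} and use \eqref{Nsmall} with $\varepsilon\le1$ so small that $c\varepsilon\le\kappa$.
\end{proof}

\step{Energy estimate} Let $y$ be a regular solution on $[0,t_1]$ with $u\in\cU_k$. In this step, the constants depend on $\tau$ only through an upper bound. Testing the equations by $w$ and $\dt y$ gives
\begin{equation}\label{energy}
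E(y(t))+\int_{Q_t}\bigl(|\nabla w|^2+\tau|\dt y|^2\bigr)+\int_{\Sigma_t}|\dt y_\G|^2=E(y_0)+\int_{\Sigma_t}u\,\dt y_\G.
\end{equation}
We have $E(v)\ge\Phi(v)-c(1+\|v\|_\cH^2)$ and
\[
\|y(t)\|_\cH^2=\|y_0\|_\cH^2-2\int_{Q_t}\nabla w\cdot\nabla y+2\int_{\Sigma_t}y_\G\,\dt y_\G .
\]
Add a large multiple of the last identity to \eqref{energy}. By Young's inequality and Gronwall's lemma, $\Phi(y(t))+\|y(t)\|_\cV^2$ and the integrals on the left of \eqref{energy} are bounded.

Since $m_0\in D$, there is $\delta>0$ such that $\delta|\beta(r)|\le\beta(r)(r-m_0)+c$ on $D$, and likewise for $\beta_\G$. As in \cite{MZ04}, we test the equation for $w$ by $y-m_0$, which has zero mean value. This gives
\[
\|\beta(y)\|_{L^1(\Omega)}+\|\beta_\G(y_\G)\|_{L^1(\G)}\le c\bigl(1+\|\nabla w\|_H+\tau\|\dt y\|_H+\|\dt y_\G\|_{H_\G}\bigr)
\]
a.e. in $(0,t_1)$. Testing by $1$ shows that $|w^\Omega|$ obeys the same bound. Altogether,
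\begin{multline}\label{enest}
\sup_{t\le t_1}\bigl(\Phi(y(t))+\|y(t)\|_\cV\bigr)+\|w\|_{L^2(0,t_1;V)}+\|\dt y\|_{L^2(0,t_1;V^*)}\\
+\tau^{1/2}\|\dt y\|_{L^2(Q_{t_1})}+\|\dt y_\G\|_{L^2(\Sigma_{t_1})}+\|\beta(y)\|_{L^1(Q_{t_1})}\le c.
\end{multline}

\step{Separation} We keep the same $y$ and verify \eqref{hypR}. The boundary condition reads
\[
\dt y_\G-\Delta_\G y_\G+\beta_\G(y_\G)=u-\dn y-\pi_\G(y_\G),
\]
and the norm of the right-hand side in $L^\sigma(\Sigma_{t_1})$ is at most $c(1+N)$. We multiply this equation alone by $|\beta_\G(y_\G)|^{\sigma-2}\beta_\G(y_\G)$ and integrate over $\Sigma_{t_1}$. The diffusion term is nonnegative, and the time derivative contributes at least $-c$. Hence $\|\beta_\G(y_\G)\|_{L^\sigma(\Sigma_{t_1})}\le c(1+N)$. Together with \eqref{enest}, this proves \eqref{hypR}. Thus \eqref{gain} holds, and we set $M:=(1-\kappa)B+C_1$.

Suppose first that $r_+<\infty$. Since $k_+<\gamma_+$, we can fix $\rho_+\in D$ with $\rho_+\ge\max y_0$ and $f_\G'\ge k_+$ on $[\rho_+,r_+)$. Let $\rho:=\max\{\rho_+,\beta^{-1}(M)\}$ and test by $v=(y-\rho)^+$:
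\begin{multline*}
\frac\tau2\|v(t)\|_H^2+\frac12\|v_\G(t)\|_{H_\G}^2+\int_0^ta(v,v)\\
=\int_{Q_t}(w-\pi(y)-\beta(y))v+\int_{\Sigma_t}(u-f_\G'(y_\G))v_\G\le0.
\end{multline*}
Therefore $y\le\rho$.

Suppose now that $r_+=\infty$. By \eqref{enest} and $\Delta w=\dt y$, the function $w$ is bounded in $L^2(0,t_1;H^2(\Omega))$, hence in $L^2(0,t_1;L^\infty(\Omega))$. Put
\[
\rho(t):=\|y_0\|_\infty+C_2\int_0^t\bigl(1+\|w(s)\|_\infty+\|y^+(s)\|_\infty\bigr)\,ds .
\]
For $r\ge0$ we have $f'(r),f_\G'(r)\ge-c(1+r)$. So, if $C_2$ is large enough, then $w-f'(y)\le\tau\rho'$ and $u-f_\G'(y_\G)\le\rho'$ wherever $y>\rho$. Testing by $(y-\rho)^+$ gives $y(t)\le\rho(t)$, and Gronwall's lemma yields $y\le c$.

In both cases $\beta(y)\le\max\{c,M\}$. The same arguments at $r_-$ give $\beta(y)\ge-\max\{c,M\}$. Hence
\[
B\le\max\{c,\,(1-\kappa)B+C_1\},\qquad\text{that is,}\qquad B\le\max\{c,\,C_1/\kappa\}.
\]
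Since $\beta:D\to\R$ is a homeomorphism, $y$ takes its values in a compact interval $D_*\subset D$ that is independent of $u\in\cU_k$ and $t_1$. The bounds for $y$ in $\cY_{t_1}$ and for $w$ in $L^\infty(Q_{t_1})$ follow from \eqref{gain}, \eqref{hypR} and \eqref{maxreg}.

\step{Existence} Choose a compact interval $D^*\subset D$ whose interior contains $D_*$ and the range of $y_0$, and let $P$ be the projection of $\R$ onto $D^*$. Replace $f'$ and $f_\G'$ by the Lipschitz functions $f'\circ P$ and $f_\G'\circ P$ in \eqref{nonloc} and \eqref{bdry}. By Lemma~\ref{fix}, the modified problem has a solution $y\in\cY$. If $y$ reached $\partial D^*$ at a first time $t_1$, it would be a regular solution on $[0,t_1]$ with a value outside $D_*$, which is impossible. So $y$ is a regular solution on $[0,T]$. Every $u\in\cU$ belongs to $\cU_k$ for suitable $k_\pm$, so existence holds on all of $\cU$.

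\step{Stability and uniqueness} Let $(y_i,w_i)$, $i=1,2$, be solutions for $\tau_i\ge0$ and $u_i\in L^2(\Sigma)$, and let $z=y_1-y_2$. Test the difference of the equations \eqref{second} by $\Theta_j(z)\chi_{(0,t)}$. We drop the nonnegative terms containing $\beta$ and $\beta_\G$ and then let $j\to\infty$. By \eqref{first}, $\int_{Q_t}(w_1-w_2)z=-\frac12\|z(t)\|_*^2$. Hence
\begin{multline}\label{stab}
\frac12\|z(t)\|_*^2+\frac12\|z_\G(t)\|_{H_\G}^2+\int_0^ta(z,z)+\int_{Q_t}(\tau_1\dt y_1-\tau_2\dt y_2)z\\
\le L\int_{Q_t}z^2+\int_{\Sigma_t}(Lz_\G+u_1-u_2)z_\G .
\end{multline}
By \eqref{interp} and Gronwall's lemma, $y$ is unique for each $\tau\ge0$. Then \eqref{second} determines $w$. For $\tau_1=\tau_2>0$ we also obtain
\begin{equation}\label{lip}
\|y_1-y_2\|_{C([0,T];\cH)}\le c\,\|u_1-u_2\|_{L^2(\Sigma)},
\end{equation}
with $c$ depending only on $\tau$, $L$ and $T$. This proves Theorem~\ref{state} for $\tau>0$.

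Finally, suppose that $\tau_i\in[0,1]$, $u_i\in\cU_k$, and both solutions satisfy \eqref{enest}. The last term on the left of \eqref{stab} is then at most $c(\tau_1+\tau_2)+\int_{Q_t}z^2$ in absolute value. We apply Gronwall's lemma, and then \eqref{interp} together with the bound in $L^\infty(0,T;V)$. This gives
\begin{equation}\label{unif}
\|y_1-y_2\|_{C([0,T];\cH)\cap L^2(0,T;\cV)}\le c\bigl(\|u_1-u_2\|_{L^2(\Sigma)}^2+\tau_1+\tau_2\bigr)^{1/4},
\end{equation}
with $c$ independent of $\tau_1$ and $\tau_2$.

\section{The vanishing viscosity limit}\label{PURE}

The following proposition completes the proof of Theorem~\ref{state}. Its constants are independent of $n$.

\begin{proposition}\label{limit}
Let $\tau_n\in(0,1]$ tend to $0$, let $u_n\in\cU_k$ converge to $u$ in $L^2(\Sigma)$, and let $(y_n,w_n)$ be the corresponding solutions. Then there is a solution $(y,w)$ for $\tau=0$ and $u$. It satisfies \eqref{enest}, and
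\begin{gather}
y_n\to y\quad\text{in }C([0,T];\cH)\cap L^2(0,T;\cV),\label{conv1}\\
\nabla w_n\to\nabla w\quad\text{in }L^2(Q),\qquad\dt y_{n,\G}\to\dt y_\G\quad\text{in }L^2(\Sigma).\label{conv2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{unif}, the sequence $y_n$ has a limit as in \eqref{conv1}. Along a subsequence, $y_n$ and $y_{n,\G}$ converge a.e., and $w_n$, $\dt y_n$ and $\dt y_{n,\G}$ converge weakly in the spaces appearing in \eqref{enest}. By uniqueness, it suffices to argue along this subsequence.

\step{The nonlinear terms} Let $\rho\in D$ with $\rho>\max\{0,\max y_0\}$. Test \eqref{second} by $\min\{(y_n-\rho)^+/\varepsilon,1\}$. The terms with derivatives of $y_n$ are nonnegative. Letting $\varepsilon\to0$ and using \eqref{enest}, we obtain
\begin{align*}
\int_{\{y_n>\rho\}}\beta(y_n)+\int_{\{y_{n,\G}>\rho\}}(f_\G'(y_{n,\G})-k_+)&\le\int_{\{y_n>\rho\}}(w_n-\pi(y_n))\\
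&\le c\,|\{y_n>\rho\}|^{1/2}\le c\,\beta(\rho)^{-1/2}.
\end{align*}
If $r_+<\infty$, then $f_\G'(r)-k_+\ge\delta(1+|f_\G'(r)|)$ near $r_+$ for some $\delta>0$. If $r_+=\infty$, then $f_\G'(r)-k_+\ge1+|f_\G'(r)|-cr$ for $r\ge1$, while $\int_{\{y_{n,\G}>\rho\}}y_{n,\G}\le c/\rho$. In both cases,
\[
\lim_{\rho\to r_+}\ \sup_n\ \Bigl(\int_{\{y_n>\rho\}}(1+|f'(y_n)|)+\int_{\{y_{n,\G}>\rho\}}(1+|f_\G'(y_{n,\G})|)\Bigr)=0.
\]
The analogous statement holds at $r_-$. It follows that $y,y_\G\in D$ a.e. and that the nonlinear terms are equi-integrable. By Vitali's theorem, $f'(y_n)\to f'(y)$ in $L^1(Q)$ and $f_\G'(y_{n,\G})\to f_\G'(y_\G)$ in $L^1(\Sigma)$. Since $\tau_n\dt y_n\to0$ in $L^2(Q)$, the limit is a solution. It satisfies \eqref{enest} by lower semicontinuity.

\step{Convergence of the dissipation} For $h\in(0,T)$, let $y^h(t):=y(\min\{t+h,T\})$ and $d:=y^h-y$. Test \eqref{second}, with $\tau=0$, by $\Theta_j(d)$. By convexity,
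\[
\beta(y)\Theta_j(d)\le\hat\beta(y+\Theta_j(d))-\hat\beta(y),\qquad0\le\hat\beta(y+\Theta_j(d))\le\hat\beta(y)+\hat\beta(y^h),
\]
and similarly on $\Sigma$. Letting $j\to\infty$, we find
\begin{align*}
\int_Q(w-\pi(y))d+\int_\Sigma(u-\pi_\G(y_\G)-\dt y_\G)d_\G&\le\int_0^T\bigl(\Phi(y^h)-\Phi(y)\bigr)\\
&=h\,\Phi(y(T))-\int_0^h\Phi(y).
\end{align*}
We divide by $h$ and let $h\to0$. Then $d/h\to\dt y$ in $L^2(0,T;V^*)$ and $d_\G/h\to\dt y_\G$ in $L^2(\Sigma)$. Moreover, $\liminf_{t\to0}\Phi(y(t))\ge\Phi(y_0)$. Using \eqref{first}, we arrive at
\[
E(y(T))+\int_Q|\nabla w|^2+\int_\Sigma|\dt y_\G|^2\ge E(y_0)+\int_\Sigma u\,\dt y_\G .
\]
Compare this with \eqref{energy} for $y_n$, and note that $\liminf_nE(y_n(T))\ge E(y(T))$. It follows that
\[
\limsup_n\Bigl(\int_Q|\nabla w_n|^2+\int_\Sigma|\dt y_{n,\G}|^2\Bigr)\le\int_Q|\nabla w|^2+\int_\Sigma|\dt y_\G|^2 .
\]
Together with the weak convergence, this proves \eqref{conv2}.
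\end{proof}

\section{Existence of an optimal control}\label{EXIST}

We prove Theorem~\ref{exist}. Let $\tau>0$, and let $u_n\in\cU_k$ converge weakly to $u$ in $L^2(\Sigma)$. The states are bounded in $\cY$ and take their values in $D_*$. By \cite[Sect.~8, Cor.~4]{Simon}, a subsequence converges weakly in $\cY$ and strongly in $C([0,T];Z)$. Its limit is a regular solution for $u$, so it equals $\cS_\tau(u)$. Hence $J_\tau$ is weakly sequentially lower semicontinuous on $\cU_k$.

By \eqref{unif} and \eqref{enest},
\begin{equation}\label{Junif}
\sup_{u\in\cU_k}|J_\tau(u)-J_0(u)|\le c\,\tau^{1/4}\qquad\text{for }\tau\in(0,1],
\end{equation}
with $c$ independent of $\tau$. Thus $J_0$ is weakly sequentially lower semicontinuous as well. Since $\Uad$ is weakly compact in $L^2(\Sigma)$, the minimum is attained for every $\tau\ge0$.\qed

\section{The control-to-state mapping and the adjoint problem}\label{ADJ}

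\begin{proposition}\label{diff}
For $\tau>0$, the mapping $\cS_\tau:\cU\to\cY$ is of class $C^1$. If $y=\cS_\tau(u)$, then $\xi=D\cS_\tau(u)h$ satisfies $\xi(0)=0$ and, for some $\eta\in L^2(0,T;W)$,
\begin{equation}\label{lin}
\begin{gathered}
\dt\xi=\Delta\eta,\qquad\eta=\tau\dt\xi-\Delta\xi+f''(y)\xi\qquad\text{in }Q,\\
\dt\xi_\G+\dn\xi-\Delta_\G\xi_\G+f_\G''(y_\G)\xi_\G=h\qquad\text{on }\Sigma.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Consider the mapping
\[
\mathcal F(y,u):=\bigl(\tau\dt y-\Delta y-Ky+(I-G)f'(y),\ \ \dt y_\G-\Delta_\G y_\G+\dn y+f_\G'(y_\G)-u\bigr)
\]
with values in $L^\sigma(Q)\times L^\sigma(\Sigma)$. It is defined for $u\in\cU$ and for $y$ in the relatively open subset $\{y(\overline Q)\subset D\}$ of the affine space $\{y\in\cY:y(0)=y_0\}$. It is of class $C^1$, because $\cY\subset C(\overline Q)$ and $f,f_\G\in C^2(D)$.

The derivative $D_y\mathcal F$ is the operator in \eqref{tri} plus linear terms that map $Z$ boundedly into $L^\sigma(\Omega)\times L^\sigma(\G)$, uniformly in time. By Lemma~\ref{fix} with zero initial datum, it is an isomorphism. The implicit function theorem and the uniqueness of the state give the first assertion. Differentiating $\mathcal F(\cS_\tau(u),u)=0$ yields \eqref{lin} with $\eta=G(-\Delta\xi+f''(y)\xi)$.
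\end{proof}

\begin{proposition}\label{adjoint}
Let $\tau\ge0$, and let $y$ be a state such that
\begin{equation}\label{coef}
f''(y)\in L^\infty(0,T;L^{3/2}(\Omega)),\qquad f_\G''(y_\G)\in L^\infty(0,T;H_\G).
\end{equation}
If $\tau=0$, assume that $\phi_\Omega\in V$. Then there is a pair \eqref{class} satisfying \eqref{adj} for all $v\in\cT$. It is the only pair \eqref{class} that satisfies \eqref{adj} for all smooth $v\in\cT$. If $\tau>0$, then $q\in C([0,T];\cH)$. If $\phi_\Omega\in V$, then
\begin{multline}\label{adjest}
\|(q,q_\G)\|_{L^\infty(0,T;V^*\times H_\G)}^2+\|q\|_{L^2(0,T;\cV)}^2+\int_Q(f''(y)+L)q^2+\int_\Sigma(f_\G''(y_\G)+L)q_\G^2\\
\le c\bigl(\|\phi_Q\|_{L^2(Q)}^2+\|\phi_\Sigma\|_{L^2(\Sigma)}^2+\|\phi_\Omega\|_V^2+\|\phi_\G\|_{H_\G}^2\bigr),
\end{multline}
where $c$ depends only on $\Omega$, $T$ and $L$.
\end{proposition}

\begin{proof}
As in \cite[Sect.~5]{CGS}, we write $p=\cN q+p^\Omega$ and determine $q$ first. Let $\cV_0:=\{v\in\cV:v^\Omega=0\}$, and let $\cH_\tau$ be its completion for the scalar product
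\[
(z,v)_\tau:=\int_\Omega(\cN z+\tau z)v+\int_\G z_\G v_\G.
\]
For $\tau>0$, the associated norm is equivalent to that of $\cH$. The functional $v\mapsto\int_\Omega\phi_\Omega v+\int_\G\phi_\G v_\G$ is continuous on $\cH_\tau$, so it equals $(q_T,v)_\tau$ for some $q_T\in\cH_\tau$. If $\phi_\Omega\in V$, the norm of $q_T$ is at most $\|\nabla\phi_\Omega\|_H+\|\phi_\G\|_{H_\G}$.

For test functions with values in $\cV_0$, the mean value $p^\Omega$ drops out of \eqref{adj}. What remains is the weak form of
\begin{gather*}
-\frac d{dt}(q,v)_\tau+a_t(q,v)=\int_\Omega\phi_Qv+\int_\G\phi_\Sigma v_\G\quad(v\in\cV_0),\qquad q(T)=q_T,\\
a_t(z,v):=a(z,v)+\int_\Omega f''(y(t))zv+\int_\G f_\G''(y_\G(t))z_\G v_\G .
\end{gather*}
By \eqref{coef} and the Sobolev embeddings, the forms $a_t$ are uniformly bounded on $\cV_0$. By \eqref{interp},
\[
a_t(v,v)+c\,(v,v)_\tau\ge\frac12a(v,v)+\int_\Omega(f''(y)+L)v^2+\int_\G(f_\G''(y_\G)+L)v_\G^2,
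\]
with $c$ depending only on $L$. Under these boundedness and coercivity conditions, Lions' theorem \cite[Chap.~3]{LM} gives a unique solution $q\in L^2(0,T;\cV_0)$. It belongs to $C([0,T];\cH_\tau)$ and satisfies the energy identity, from which \eqref{adjest} follows by Gronwall's lemma. For uniqueness, smooth test functions suffice, since $C^\infty(\overline\Omega)\cap\cV_0$ is dense in $\cV_0$.

It remains to use test functions $v=\zeta(t)$ with $\zeta\in H^1(0,T)$ and $\zeta(0)=0$. For these, \eqref{adj} reads
\[
|\Omega|\int_0^Tp^\Omega\zeta'=\ell_y(\zeta)-\int_\Sigma\zeta'q_\G-\cA_y(q,\zeta).
\]
The right-hand side is a bounded linear functional of $\zeta'\in L^2(0,T)$. So this relation determines exactly one $p^\Omega\in L^2(0,T)$. Every $v\in\cT$ is a sum of test functions of the two kinds just considered.
\end{proof}

\section{Necessary optimality conditions}\label{OPT}

\step{Proof of Theorem~\ref{main}} The first two assertions follow from Theorem~\ref{state} and Propositions~\ref{diff} and~\ref{adjoint}. Let $u\in\cU$, $h\in L^\infty(\Sigma)$ and $\xi=D\cS_\tau(u)h\in\cT$. By \eqref{lin} and \eqref{class},
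\[
-\int_Qp\,\dt\xi=\int_Qq\eta=\tau\int_Q\dt\xi\,q+\int_\Sigma\dt\xi_\G\,q_\G+\cA_y(q,\xi)-\int_\Sigma hq_\G.
\]
Comparing with \eqref{adj} for $v=\xi$, we find $\ell_y(\xi)=\int_\Sigma hq_\G$. By the chain rule,
\begin{equation}\label{grad}
DJ_\tau(u)h=\ell_y(\xi)+b_0\int_\Sigma uh=\int_\Sigma(q_\G+b_0u)h.
\end{equation}
Since $\Uad$ is convex, \eqref{VI} follows.\qed

\medskip
We turn to $\tau=0$. Let $\bar u$ be optimal, let $(y,w)$ be the corresponding solution, and let $\tau_n\in(0,1]$ tend to $0$. Constants are now independent of $n$. By Section~\ref{EXIST}, the functional $J_{\tau_n}(u)+\frac12\|u-\bar u\|_{L^2(\Sigma)}^2$ has a minimizer $u_n$ on $\Uad$. By \eqref{Junif} and the optimality of $\bar u$,
\[
\tfrac12\|u_n-\bar u\|_{L^2(\Sigma)}^2\le J_{\tau_n}(\bar u)-J_{\tau_n}(u_n)\le c\,\tau_n^{1/4}.
\]
Thus Proposition~\ref{limit} applies to the corresponding solutions $(y_n,w_n)$. Passing to a subsequence, we may assume that $y_n\to y$ a.e. in $Q$, a.e. on $\Sigma$, and in $\cV$ for a.e. $t$. Let $(p_n,q_n)$ be the adjoint states. By \eqref{grad},
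\begin{equation}\label{VIn}
\int_\Sigma(q_{n,\G}+b_0u_n+u_n-\bar u)(u-u_n)\ge0\qquad\text{for all }u\in\Uad.
\end{equation}
Since $y_n(T)$ is bounded in $V$ and $b_\Omega z_\Omega\in V$, the right-hand side of \eqref{adjest} is bounded.

Let $\mathcal Z$ be the space of all
\[
v\in H^1(0,T;H^2(\Omega)^*)\cap L^2(0,T;\cV)\cap C([0,T];\cH)\quad\text{with}\quad v_\G\in H^1(0,T;H_\G).
\]
Multiplication by a function in $C^\infty(\overline Q)$ is continuous on $\mathcal Z$.

\begin{lemma}\label{cutoff}
For every $\theta\in C_c^\infty(D)$ we have $\theta(y_n)\to\theta(y)$ in $\mathcal Z$, and
\begin{equation}\label{chain}
\langle\dt\theta(y),z\rangle=-\int_\Omega\nabla w\cdot\bigl(\theta''(y)z\nabla y+\theta'(y)\nabla z\bigr)\qquad\text{for }z\in H^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{chain} holds for $(y_n,w_n)$, because $\dt\theta(y_n)=\theta'(y_n)\Delta w_n$. By \eqref{conv2}, $\theta'(y_n)\nabla w_n\to\theta'(y)\nabla w$ in $L^2(Q)$. The functions $\theta''(y_n)\nabla y_n$ are bounded in $L^\infty(0,T;H)$ and converge in $H$ for a.e. $t$. Hence, by \eqref{conv2} and dominated convergence,
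\[
\theta''(y_n)\nabla y_n\cdot\nabla w_n\to\theta''(y)\nabla y\cdot\nabla w\quad\text{in }L^2(0,T;L^1(\Omega)).
\]
As $H^2(\Omega)\subset L^\infty(\Omega)$, the time derivatives converge in $L^2(0,T;H^2(\Omega)^*)$, and \eqref{chain} follows. The remaining convergences are immediate from \eqref{conv1} and \eqref{conv2}.
\end{proof}

\begin{lemma}\label{mean}
The sequence $p_n$ is bounded in $L^2(0,T;W)$.
\end{lemma}

\begin{proof}
By \eqref{adjest}, $\cN q_n$ is bounded in this space, so we only have to estimate $p_n^\Omega$. Fix $\theta\in C_c^\infty(D)$ with $\theta\ge0$ and $\theta=1$ on $[m_0-\delta,m_0+\delta]$ for some $\delta>0$. We claim that
\[
\mu_n(t):=\int_\Omega\theta(y_n(t))
\]
is bounded away from zero, uniformly in $n$ and $t$. Otherwise, \eqref{enest} and compactness would provide $z\in V$ with $z^\Omega=m_0$ and $|z-m_0|>\delta$ a.e. Then $\Theta_\delta(z-m_0)$ would have zero gradient, and so would be identically $\delta$ or identically $-\delta$. This contradicts $z^\Omega=m_0$.

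By Lemma~\ref{cutoff}, $\mu_n$ is bounded in $H^1(0,T)$. Thus $\psi_n:=\theta(y_n)/\mu_n$ is bounded in $\mathcal Z$. Moreover, $\tau_n^{1/2}\dt\psi_n$ is bounded in $L^2(Q)$, and $f''(y_n)\psi_n$ and $f_\G''(y_{n,\G})\psi_{n,\G}$ are uniformly bounded. Take $v=\zeta\psi_n\in\cT$ in \eqref{adj}, where $\zeta\in H^1(0,T)$ and $\zeta(0)=0$. Since $\int_\Omega\psi_n(t)=1$ for all $t$, we obtain
\[
\int_0^Tp_n^\Omega\zeta'=\ell_{y_n}(v)-\int_Q\dt v\,(\cN q_n+\tau_nq_n)-\int_\Sigma\dt v_\G\,q_{n,\G}-\cA_{y_n}(q_n,v).
\]
The right-hand side is at most $c\|\zeta'\|_{L^2(0,T)}$, and the assertion follows.
\end{proof}

\step{Proof of Theorem~\ref{pure}} Along a subsequence, $p_n\rightharpoonup p$ in $L^2(0,T;W)$ and $q_n\rightharpoonup q=-\Delta p$ in $L^2(0,T;\cV)$. The bound in $L^\infty(0,T;V^*\times H_\G)$ is preserved, and \eqref{VIn} gives \eqref{VI}.

For $\theta\in C_c^\infty(D)$ with $0\le\theta\le1$, we have
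\[
\theta(y_n)(f''(y_n)+L)^{1/2}q_n\rightharpoonup\theta(y)(f''(y)+L)^{1/2}q\quad\text{in }L^2(Q).
\]
By \eqref{adjest}, the norm of the limit is bounded independently of $\theta$. Letting $\theta$ increase to $1$, we get $f''(y)q^2\in L^1(Q)$. The boundary term is treated in the same way.

Now let $v=\theta(y)\varphi$ be as in \eqref{ren}, and take $v_n=\theta(y_n)\varphi\in\cT$ in the equation for $(p_n,q_n)$. By Lemma~\ref{cutoff}, $v_n\to v$ in $\mathcal Z$. By \eqref{enest}, $\tau_n\dt v_n\to0$ in $L^2(Q)$. Since $f''\theta$ and $f_\G''\theta$ are bounded and continuous,
\[
f''(y_n)v_n\to f''(y)v\ \text{ in }L^2(Q),\qquad f_\G''(y_{n,\G})v_{n,\G}\to f_\G''(y_\G)v_\G\ \text{ in }L^2(\Sigma).
\]
Thus every term of \eqref{adj} pairs a weakly convergent factor with a strongly convergent one, and the limit is \eqref{adj} for $v$.

In both cases (i) and (ii), condition \eqref{coef} holds, because $y\in L^\infty(0,T;\cV)$. In case (i), choose $\theta=1$ on the range of $y$; then \eqref{adj} holds for $v=\varphi$. In case (ii), use $\theta_j(r)=\theta(r/j)$ with $\theta=1$ near $0$. As $j\to\infty$, $\theta_j'$ and $\theta_j''$ tend to zero uniformly. So $\theta_j(y)\to1$ boundedly a.e. and, by \eqref{chain}, in $\mathcal Z$. Since $f''(y)q$ and $f_\G''(y_\G)q_\G$ are integrable, we again obtain \eqref{adj} for $v=\varphi$. Proposition~\ref{adjoint} gives the conclusion.\qed

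\section{Unbounded controls}\label{UNB}

We prove Theorem~\ref{sharp}. The plan is to prescribe a trace that reaches $1$ at time $T$ and to compute the control afterwards. With $s=1-t/T$, let
\[
g(t):=1-\tfrac14\,s\,(2-\ln s)^2 .
\]
Then $g(0)=0$, $g(t)\to1$ as $t\to T$, and
\begin{equation}\label{gprop}
0\le g'(t)=\frac{|\ln s|\,(2-\ln s)}{4T},\qquad1-g(t)\ge s,\qquad\int_0^T\frac{dt}{1-g(t)}=2T.
\end{equation}

Consider \eqref{nonloc} with $y(0)=0$ and the boundary equation $\dt y_\G-\Delta_\G y_\G=g'$, which means $y_\G=g$. Let $t_1<T$, and let $y\in\cY_{t_1}$ be a solution with $|y|<1$ on $\overline{Q_{t_1}}$. Then \eqref{hypR} holds with $R$ independent of $t_1$, so Lemma~\ref{key} applies. Put
\[
\rho:=\max\bigl\{g(t_1),\ \beta^{-1}((1-\kappa)B+C_1)\bigr\}.
\]
The functions $(\pm y-\rho)^+$ vanish on $\Sigma_{t_1}$. Testing \eqref{nonloc} by them, and using that $\beta$ is odd, gives $|y|\le\rho$. Therefore $B\le\max\{\beta(g(t_1)),C_1/\kappa\}$.

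The truncation argument of Section~\ref{VISC} now provides a solution on $[0,t_1]$ for every $t_1<T$, and it is unique by Lemma~\ref{fix}. We obtain a solution on $[0,T)$ such that
\begin{equation}\label{ybound}
|y(x,t)|\le\max\{g(t),\rho_0\},\qquad\text{where }\rho_0:=\beta^{-1}(C_1/\kappa)<1.
\end{equation}
By \eqref{gain} and \eqref{gprop}, $|w|+|f'(y)|\le c(1+|\ln s|)$. So $y-g$ solves a heat equation with zero initial and boundary data and a right-hand side in $L^\alpha(Q)$ for all $\alpha<\infty$. Maximal regularity gives $y\in W^{2,1}_\alpha(Q)$. Taking $\alpha>5$, we see that $\nabla y$ is bounded. Hence
\[
\bar u:=g'+\dn y+f'(g)
\]
satisfies (a), and $(y,w)$ is the solution corresponding to $\bar u$. Property (b) follows from \eqref{ybound}, \eqref{gprop} and $|f''(r)|\le c/(1-|r|)$.

The states of all controls in $L^2(\Sigma)$ satisfy $|y_\G(T)|\le1$, being limits of states of bounded controls. For $\bar u$ we have $y_\G(T)\equiv1$. Thus $\bar u$ minimizes $J_\tau$.

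Suppose that a pair $(p,q)$ as in (c) exists. Since $b_0=0$ and $\bar u$ is the center of the box, \eqref{VI} forces $q_\G=0$. Take $v=\zeta_\varepsilon z$ in \eqref{adj}, where $z\in\cV_0$ and $\zeta_\varepsilon(t)=(t-T+\varepsilon)^+/\varepsilon$. By (b), $\cA_y(q,v)\to0$ as $\varepsilon\to0$. Since $\phi_\G=-1$, the limit is
\[
\int_\Omega(\cN q+\tau q)(T)\,z=-\int_\G z_\G\qquad\text{for all }z\in\cV_0.
\]
This is impossible, because there are $z\in\cV_0$ with $z_\G=1$ and arbitrarily small norm in $H$.\qed

\end{document}
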